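\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Ee}{\mathbf{E}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Fpt}{\mathbf{F}_p^{\times}}
\newcommand{\bFp}{\bar{\mathbf{F}}_p}
\newcommand{\bQl}{\bar{\mathbf{Q}}_{\ell}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\End}{End}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
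\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the discrepancy of congruential generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical upper and lower bounds for the discrepancy of congruential
pseudorandom numbers modulo a prime $p$ differ by a power of $\log p$.
We close this gap for almost all parameters: the unnormalized discrepancy
has order exactly $\sqrt p$. This holds for the inversive generator in
every dimension $s\ge2$, even after maximizing over all parts of the
period, and for parts of the period of the linear generator. For pairs of
inversive numbers we find the limiting distribution, and we show that
exceptional parameters have discrepancy $\gg\sqrt p(\log\log p)^2$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $p$ be an odd prime and let $s\ge1$. An \emph{interval} modulo $m$ is
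a set of consecutive residue classes, and a \emph{box} is a product of
intervals. The distribution of points $y_1,\dots,y_N\in\Fp^s$, where
$N\le p$, is measured by
$$
\Delta(y_1,\dots,y_N)=\max_B\Bigl|\#\{n:\ y_n\in B\}-\frac{N|B|}{p^s}\Bigr|,
$$
where $B$ runs over the boxes in $\Fp^s$. The usual discrepancy of the
points $y_n/p$ in the unit cube lies between $2^{-s}\Delta/N$ and
$(\Delta+s)/N$.

Trivially $\Delta\le N$, while independent random points have $\Delta$ of
order $\sqrt N$. For points of algebraic origin, one expands the box in a
Fourier series and applies the Weil bound to each term. This gives
$\sqrt p$, multiplied by one factor $\log p$ for every coordinate. Our
subject is whether these factors reflect the truth for the two standard
congruential generators.

\subsection{The inversive generator}

The inversive generator of Eichenauer and Lehn \cite{EL}, with parameters
$a,b\in\Fpt$, is the recurrence
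$$
u_{n+1}=a\bar u_n+b,
$$
where $\bar u$ is the inverse of $u$ and $\bar0=0$. If $a=cb^2$, then
$u_n/b$ is an orbit of the map $x\mapsto c\bar x+1$. We call $c$
\emph{admissible} if this map permutes $\Fp$ cyclically. Admissible
elements exist for every $p$, and the generators of maximal period $p$
are exactly those with parameters $(cb^2,b)$, with $c$ admissible and
$b\in\Fpt$.

Fix an admissible $c$, and put $y_n=(u_n,\dots,u_{n+s-1})$. The serial
test for the full period, and for its worst part, concerns the quantities
$$
D_s(b)=\Delta(y_1,\dots,y_p),\qquad
E_s(b)=\max_{M\ge0}\ \max_{1\le N\le p}\Delta(y_{M+1},\dots,y_{M+N}).
$$
Neither depends on $u_0$. Niederreiter \cite{N89,N90} proved for $s\ge2$
that
\begin{equation}\label{eq-classical}
D_s(b)\ll\sqrt p\,(\log p)^s,
\end{equation}
and that $D_s(b)\gg\sqrt p$ for a positive proportion of the parameters
(see also \cite{EH}). Parts of the period were first treated in
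\cite{GNS,NS01}, and completing the time variable as well gives
$E_s(b)\ll\sqrt p(\log p)^{s+1}$. The average-case estimates of
\cite{EE,NS02} apply to much shorter parts of the period, but they too
contain powers of $\log p$. To our knowledge, it was not known for any
$s\ge2$ whether parameters with $D_s\ll\sqrt p$ exist.

We give $\Fpt$ the uniform probability measure, and write $\|\cdot\|_q$
for the $L^q$ norm in the variable $b$.

\begin{theorem}\label{th-main}
Let $s\ge1$, let $p$ be large in terms of $s$, and let $c$ be admissible.
For every integer $k$ with $1\le k\le\log p/(8(s+2)\log\log p)$, we have
$$
\|D_s\|_{2k}\ll\sqrt p\,(\log2k)^s,\qquad
\|E_s\|_{2k}\ll\sqrt p\,(\log2k)^{s+1},
$$
where the implied constants depend only on $s$.
\end{theorem}

In particular $D_s$ and $E_s$ have mean $O(\sqrt p)$. Large values are
very rare. By Markov's inequality, there are $\kappa,V_0>0$ depending on
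$s$ such that, for $V_0\le V\le(\log\log p)^s$, the proportion of $b$
with $D_s(b)>V\sqrt p$ is at most $\exp(-\exp(\kappa V^{1/s}))$.

\subsection{The limiting distribution and large values}

For pairs we can say more. Let $(X_l)_{l\ne0}$ be independent random
variables, indexed by the non-zero integers, with the Sato--Tate law on
$[-2,2]$. Write $e(x)=e^{2\pi ix}$ and $e_p(x)=e(x/p)$. For a box
$B\subset(\Rr/\Zz)^2$, put
$$
\Phi_H(B)=\sum_{0<|m|,|n|<H}X_{mn}\int_Be(-mx-ny)\,dx\,dy.
$$

\begin{theorem}\label{th-pairs}
\emph{(1)} Almost surely, $\Phi_H(B)$ converges uniformly in $B$ to a
limit $\Phi(B)$ as $H\to\infty$ along powers of $2$, and
$\sup_B|\Phi(B)|>0$. As $p\to\infty$, with any choice of admissible $c$,
the random variable $D_2/\sqrt p$ converges in law to $\sup_B|\Phi(B)|$.

\emph{(2)} For large $p$, admissible $c$, and integers
$1\le k\le\log p/\log\log p$, we have
$$
\|D_2\|_{2k}\gg\sqrt p\,(\log2k)^2.
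$$
\end{theorem}

Thus the first bound of Theorem \ref{th-main} is sharp for $s=2$. Since
$D_2\le D_s\le E_s$ for $s\ge2$, the two theorems give the following.

\begin{corollary}[The order of the discrepancy]\label{cor-order}
Let $s\ge2$ and $\eps>0$. There is $C=C(s,\eps)$ such that, for all large
$p$ and all admissible $c$, at least $(1-\eps)p$ values of $b$ satisfy
$$
C^{-1}\sqrt p\le D_s(b)\le E_s(b)\le C\sqrt p.
$$
On the other hand, $\max_bD_s(b)\gg\sqrt p\,(\log\log p)^2$.
\end{corollary}

\subsection{The linear generator}

For a primitive root $g$ modulo $p$, let
$$
E(g)=\max_{u\in\Fpt}\ \max_{1\le N<p}\Delta(ug,ug^2,\dots,ug^N).
$$
This also covers the recurrences $u_{n+1}=gu_n+b$, whose non-constant
orbits are translates of these. The bound $E(g)\ll\sqrt p(\log p)^2$ goes
back to Korobov \cite{Ko} and Niederreiter \cite{N76}, and it is shown in
\cite{N76} that only the logarithms can be improved. The same gap is
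discussed by Cooper \cite{Co}, for exponentiation and for inversion.

\begin{theorem}\label{th-linear}
We have $E(g)\gg\sqrt p$ for every primitive root $g$, and
$$
\frac1{\varphi(p-1)}\sum_{g\text{ primitive}}E(g)\ll\sqrt p,
$$
with absolute implied constants.
\end{theorem}

\begin{remark}
These results determine the order of magnitude for almost all parameters.
We do not improve the upper bounds for the worst parameter. In
particular, $\max_bD_s(b)/\sqrt p$ is only located between the orders
$(\log\log p)^2$ and $(\log p)^s$.
\end{remark}

Moments of the Fourier expansion were used to bound maxima of character
sums by Montgomery and Vaughan \cite{MV}. For trace functions of one
variable this approach is developed in \cite{KS,Lam,ABL,Le}, where
intervals of length close to $\sqrt p$ are handled by a separate estimate
for short sums. We have no such estimate for the inversive generator.
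Instead we cut the frequencies into segments of length at most $p^{1/4}$,
and take the maximum on each segment separately. This is done in
Section \ref{sec-max}. It requires only that each complete sum be
independent of all but boundedly many others on the same segment, which
we prove in Section \ref{sec-indep}. The theorems are deduced in
Section \ref{sec-appl}.

\section{Completion without logarithms}\label{sec-max}

\subsection{Dyadic blocks and segments}

Let $\Gamma=\prod_{i=1}^r\Zz/m_i\Zz$, where $m_i\in\{p-1,p,p+1\}$. For a
real measure $\nu$ on $\Gamma$, put
$$
\disc(\nu)=\max_B\Bigl|\nu(B)-\nu(\Gamma)\frac{|B|}{|\Gamma|}\Bigr|,\qquad
T(h)=\frac1{\sqrt p}\sum_{x\in\Gamma}\nu(x)\,
e\Bigl(\sum_i\frac{h_ix_i}{m_i}\Bigr).
$$
Frequencies are always represented by integers with
$-m_i/2<h_i\le m_i/2$, and $|h|=\max|h_i|$. For $B=\prod I_i$, Fourier
inversion gives
\begin{equation}\label{eq-fourier}
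\nu(B)-\nu(\Gamma)\frac{|B|}{|\Gamma|}=\sqrt p\sum_{h\ne0}T(h)w_B(h),
\qquad w_B(h)=\prod_iw_{I_i}(h_i),
\end{equation}
where $w_I(n)=m^{-1}\sum_{x\in I}e(-nx/m)$ for an interval $I$ modulo
$m$. If $I=\{u,\dots,v-1\}$ and $n\ne0$, then
\begin{equation}\label{eq-weight}
w_I(n)=\rho(n)\bigl(e(-nu/m)-e(-nv/m)\bigr),\qquad
\rho(n)=\frac1{m(1-e(-n/m))}.
\end{equation}
We have $|\rho(n)|\le1/(4|n|)$, so $|w_I(n)|\le1/\max(1,|n|)$ for all
$n$. For $K$ a power of $2$, define
$$
R_K=\max_B\Bigl|\sum_{K\le|h|<2K}T(h)w_B(h)\Bigr|.
$$
Then $\disc(\nu)\le\sqrt p\sum_{K\le p}R_K$.

A \emph{segment} in the direction $i$ is a set $\sigma$ of frequencies in
which $h_i$ runs over consecutive non-zero integers of one sign, the
other coordinates being fixed. We put
$$
U(\sigma)=\sup_{\theta\in\Rr}\Bigl|\sum_{h\in\sigma}\rho(h_i)T(h)e(h_i\theta)\Bigr|.
$$
By \eqref{eq-weight}, every box satisfies
\begin{equation}\label{eq-segment}
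\Bigl|\sum_{h\in\sigma}T(h)w_B(h)\Bigr|\le
2U(\sigma)\prod_{l\ne i}\frac1{\max(1,|h_l|)}.
\end{equation}
Finally, let $P$ be a trigonometric polynomial with frequencies among $L$
consecutive integers. Then $P^k$ has at most $kL$ terms, so the
Cauchy--Schwarz inequality gives Nikolskii's inequality
\begin{equation}\label{eq-nik}
\sup_\theta|P(\theta)|^{2k}\le kL\int_0^1|P(\theta)|^{2k}\,d\theta.
\end{equation}

\subsection{The maximal inequality}

\begin{proposition}\label{pr-max}
Let $\nu$ be a random measure on $\Gamma$, with $|T(h)|\le A$ for
$h\ne0$. Suppose that
\begin{equation}\label{eq-hyp}
\Bigl\|\sum_{h\in\sigma}a_hT(h)\Bigr\|_{2k}\le
A\bigl(\sqrt{k|\sigma|}+|\sigma|\,p^{-1/(4k)}\bigr)
\end{equation}
for all segments $\sigma$, all complex numbers $|a_h|\le1$ and all
integers $k\ge1$. Then for $k\ge2$,
\begin{equation}\label{eq-block}
\|R_K\|_{2k}\ll(\log2K)^{r-1}
\Bigl(\min\bigl(1,\sqrt k\,K^{-1/4}\bigr)+\sqrt k\,p^{-1/(8k)}\Bigr).
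\end{equation}
If moreover $k\le\log p/(8(r+1)\log\log p)$, then
$\|\disc(\nu)\|_{2k}\ll\sqrt p\,(\log2k)^r$. The implied constants depend
only on $r$ and $A$.
\end{proposition}

\begin{proof}
The bound for $w_I$ shows that $R_K\ll(\log2K)^{r-1}$ always. Put
$L=\min(K,\lfloor p^{1/4}\rfloor)$, and let $\sigma$ be a segment in the
direction $i$, of length at most $L$, on which $|h_i|\ge K$. We apply
\eqref{eq-nik}, and then \eqref{eq-hyp} for each $\theta$. Since
$L^{1/(2k)}\le\min(L^{1/4},p^{1/(8k)})$, this gives
$$
\|U(\sigma)\|_{2k}\ll\frac{(kL)^{1/(2k)}}{K}
\bigl(\sqrt{kL}+Lp^{-1/(4k)}\bigr)
\ll\frac LK\bigl(\sqrt k\,L^{-1/4}+p^{-1/(8k)}\bigr).
$$
Sort the frequencies with $K\le|h|<2K$ according to the least $i$ with
$|h_i|\ge K$. When the other coordinates are fixed, they split into
$O(K/L)$ such segments. Summing \eqref{eq-segment}, we obtain
$$
\|R_K\|_{2k}\ll(\log2K)^{r-1}\bigl(\sqrt k\,L^{-1/4}+p^{-1/(8k)}\bigr).
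$$
As $L^{-1/4}\ll K^{-1/4}+p^{-1/16}$, this proves \eqref{eq-block}.

Now sum \eqref{eq-block} over the powers of two $K\le p$. Splitting at
$K=k^2$, we see that the first term contributes $O((\log2k)^r)$. The
second contributes $O((\log p)^r\sqrt k\,p^{-1/(8k)})$, which is $O(1)$
in the stated range.
\end{proof}

\section{Independence of complete sums}\label{sec-indep}

In this section $c$ is admissible, $p$ is large in terms of $s$, and
implied constants depend only on $s$.

\subsection{The complete sums and their sheaves}

The M\"obius transformation $\gamma(x)=1+c/x$ sends $0$ to $\infty$ and
$\infty$ to $1$. It therefore permutes $\Pp^1(\Fp)$ cyclically, and we
define $t(x)\in\Zz/(p+1)\Zz$ by $x=\gamma^{t(x)}(\infty)$. Let $X$ be the
set $\Pp^1(\Fp)$ with the $s$ distinct poles of
$\gamma^0,\dots,\gamma^{s-1}$ removed. Let $\nu_b$ be the counting
measure of the points
$$
\bigl(t(x),\,bx,\,b\gamma(x),\dots,b\gamma^{s-1}(x)\bigr)
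\in\Zz/(p+1)\Zz\times\Fp^s,\qquad x\in X.
$$
We write frequencies as $(j,h)$, with $h=(h_1,\dots,h_s)$. Then
$$
T(j,h)=\frac1{\sqrt p}\sum_{x\in X}e\Bigl(\frac{jt(x)}{p+1}\Bigr)
e_p(bf_h(x)),\qquad f_h=\sum_{i=1}^sh_i\gamma^{i-1}.
$$

\begin{proposition}\label{pr-indep}
For $b$ uniform in $\Fpt$, the measure $\nu_b$ satisfies the hypotheses
of Proposition \ref{pr-max}, with $A$ depending only on $s$.
\end{proposition}

If $h=0$ and $j\ne0$, then $T(j,0)\ll p^{-1/2}$, and such frequencies
need no further attention. Assume that $h\ne0$. Then $f_h$ is
non-constant of degree at most $s$, and its poles are simple and
rational.

The fixed points $\alpha,\beta$ of $\gamma$ are conjugate elements of
$\mathbf F_{p^2}\setminus\Fp$. The function $(x-\alpha)/(x-\beta)$
identifies $\Pp^1-\{\alpha,\beta\}$ with the torus of elements of norm
$1$, and $\gamma$ with multiplication by a generator of its group of
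rational points. Fix $\ell\ne p$ and an isomorphism
$\bQl\simeq\mathbf C$. By Lang's construction, $e(jt(x)/(p+1))$ is the
trace function of a sheaf $\mcL_j$ of rank $1$ on this torus, which we
extend to $\Pp^1$ by direct image. Its local monodromies at $\alpha$ and
$\beta$ are $\lambda^j$ and $\lambda^{-j}$, where $\lambda$ is a fixed
tame character of order $p+1$. Here and below, the tame inertia groups at
different points are identified in the canonical way.

For $j\ne0$, let $\mcF_{j,h}$ be the restriction of $f_{h*}\mcL_j$ to the
affine line. For $j=0$, we take instead the kernel of the trace
$f_{h*}\bQl\to\bQl$, which may be zero. In both cases $\mcF_{j,h}$ is a
middle extension with finite monodromy of order prime to $p$. It is
unramified at $\infty$, and it has no geometrically constant constituent.
Its singularities lie in the set
$$
\Sigma_h=\{f_h(\alpha),f_h(\beta)\}\cup
\{\text{finite critical values of }f_h\}\subset\bFp,
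$$
which has at most $2s$ elements. A point $P$ above $v$, with ramification
index $d$, contributes to the local monodromy of $f_{h*}\mcL_j$ at $v$
the $d$-th roots of the character of $\mcL_j$ at $P$.

Let $\pi$ be the geometric fundamental group of $\Gm$, with inertia
groups $I_0,I_\infty$ and wild inertia group $P_\infty$. We use the
following consequence of the theory of the Fourier transform of Deligne
and Laumon (see \cite{Lau} and \cite[\S\S7.3--7.5]{ESDE}). Let $\mcG$ be
a non-constant irreducible middle extension on the affine line over
$\bFp$, unramified at $\infty$, with finite monodromy of order prime to
$p$. Then its Fourier transform $W$ is lisse and irreducible on $\Gm$,
and:
\begin{enumerate}
\item[(a)] $W/W^{I_0}$ is a trivial representation of $I_0$ of dimension
$\operatorname{rank}\mcG$. In particular, $I_0$ acts on $W$ unipotently
and non-trivially.
\item[(b)] As a representation of $I_\infty$, $W$ is the direct sum of
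the characters $\mcL_{\psi(vb)}\otimes\xi$. Here $v$ runs over the
singularities of $\mcG$, $\xi$ runs over the non-trivial characters of
$\mcG$ at $v$ with multiplicity, and $\mcL_{\psi(vb)}$ is the
Artin--Schreier sheaf in the variable $b$ attached to $\psi=e_p$.
\end{enumerate}

Let $V_{j,h}$ be the normalized Fourier transform of $\mcF_{j,h}$,
restricted to $\Gm$. Geometrically it is a direct sum of such sheaves
$W$. It is lisse, pure of weight $0$ and of rank $O(1)$. Its trace
function $t_{j,h}$ satisfies
\begin{equation}\label{eq-trace}
T(j,h)=-t_{j,h}(b)+O(p^{-1/2}),
\end{equation}
where the error comes from the points outside $X$. In particular
$T(j,h)\ll1$.

\subsection{Linked frequencies}

We use a form of the Goursat--Kolchin--Ribet argument
\cite[\S1.8]{ESDE} that does not require the individual monodromy groups
to be known. The use of differences of critical values to study monodromy
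is also due to Katz \cite[Ch.~7]{ESDE}.

Fix a segment $\sigma$ on which $h\ne0$. Let $G$ be the Zariski closure
of the image of $\pi$ in the direct sum of the $V_{j,h}$ for
$(j,h)\in\sigma$. This representation is semisimple, so $G^0$ is
reductive, and the derived algebra $\mathfrak g'$ of its Lie algebra is
semisimple. We call the sum of a $G$-orbit of simple ideals of
$\mathfrak g'$ a \emph{factor}. On any representation $V$ of $G$, a
factor $\mm$ acts either trivially or faithfully. In the second case
$\mm$ is a $\pi$-subrepresentation of $\End(V)$. We say that two
frequencies in $\sigma$, possibly equal, are \emph{linked} if some factor
acts non-trivially on both of the corresponding sheaves.

\begin{lemma}\label{lem-factor}
Let $W$ be an irreducible constituent of $V_{j,h}$, with
$(j,h)\in\sigma$. Then some factor acts non-trivially on $W$. Any such
factor $\mm$ has the following properties:

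\emph{(1)} it annihilates no non-zero vector of $W$;

\emph{(2)} $P_\infty$ acts non-trivially on $\mm$;

\emph{(3)} $I_\infty$ permutes the simple ideals of $\mm$ transitively.
\end{lemma}

\begin{proof}
By (a), there is a unipotent element of $G$ acting non-trivially on $W$.
Its logarithm lies in $\mathfrak g'$, because $G^0$ is reductive. This
gives the first assertion. The subspace annihilated by $\mm$ is proper
and $G$-stable, which gives (1).

Recall that the tame quotient of $\pi$ is abelian, and that $I_\infty$
maps onto it. The representation $\mm$ is tame at $0$, by (a). If it were
tame at $\infty$, then $\pi$, and hence $G$, would act on $\mm$ through
an abelian group. This is impossible, since $\mm$ is semisimple, and (2)
follows. Finally, $\mm$ has $O(1)$ simple ideals, so fewer than $p$. The
transitive action of $\pi$ on them is therefore tame, which gives (3).
\end{proof}

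\begin{lemma}\label{lem-space}
If one of the coordinates $h_i$ varies along $\sigma$, then each
frequency in $\sigma$ is linked to $O(1)$ others.
\end{lemma}

\begin{proof}
By (b), $P_\infty$ acts on $\End(V_{j,h})$ by a sum of characters
$\mcL_{\psi(wb)}$ with $w\in\Sigma_h-\Sigma_h$. Distinct $w$ give
distinct characters. By Lemma \ref{lem-factor}(2), if $(j,h)$ and
$(j,h')$ are linked, then $\Sigma_h-\Sigma_h$ and
$\Sigma_{h'}-\Sigma_{h'}$ have a non-zero element in common. It is
therefore enough to show that a given $w\ne0$ lies in
$\Sigma_h-\Sigma_h$ for $O(1)$ frequencies of $\sigma$.

In the coordinate $y=\gamma^{i-1}(x)$, we have $f_h=f(y)+\tau y$, where
$\tau=h_i\ne0$ and $f$ is fixed. Either $f=0$, or $f$ has a simple pole
at a finite point $y_0$. For $v\in\Sigma_h$, the point $(\tau,v)$ lies on
a fixed plane curve $Z$ of degree $O(1)$. Its components are the two
non-parallel lines
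$$
v=f(\alpha)+\tau\alpha,\qquad v=f(\beta)+\tau\beta,
$$
and, if $f\ne0$, the irreducible curve $Z_0$ parametrized by
$(-f'(y),f(y)-yf'(y))$.

The curve $Z_0$ is not a line. Indeed, suppose that $a_1f'+a_2(f-yf')$ is
constant. The double pole at $y_0$ forces $a_1=a_2y_0$. The residue at
$y_0$ is then $2a_2$ times that of $f$, so $a_1=a_2=0$.

It follows that $Z$ and $Z+(0,w)$ have no common component. For the lines
this is clear. If $Z_0$ were invariant under the translation, it would
meet a vertical line in $p$ points, contrary to B\'ezout's theorem. Hence
$Z\cap(Z+(0,w))$ has $O(1)$ points. Every $\tau$ with
$w\in\Sigma_h-\Sigma_h$ is the first coordinate of one of them.
\end{proof}

\begin{lemma}\label{lem-time}
If $j$ varies along $\sigma$, then, after discarding $O(1)$ frequencies,
each remaining frequency is linked to $O(1)$ others.
\end{lemma}

\begin{proof}
Put $Q=s!$, and discard those $j$ for which $p+1$ divides $jm$ for some
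$0<m\le2Q$. Choose $\iota\in I_\infty$ lifting a topological generator of
the tame inertia group. Put $\delta=\iota^{pQ}$ and
$\zeta=\lambda(\iota)^p$, so that $\zeta$ has order $p+1$.

By (b), $\delta$ is diagonalizable on $V_{j,h}$, with eigenvalues
$\zeta^{jm}$, $|m|\le Q$. Here $m>0$ for the characters contributed by
$\alpha$, $m<0$ for those contributed by $\beta$, and $m=0$ for all
others. For the remaining $j$, distinct values of $m$ give distinct
eigenvalues.

Let $\mm$ act non-trivially on a constituent $W$ of $V_{j,h}$. We claim
that $\delta$ acts non-trivially on $\mm$. Write $W$ as the Fourier
transform of a constituent $\mcG$ of $f_{h*}\mcL_j$. By adjunction,
$\mcL_j$ is generically a quotient of $f_h^*\mcG$. So $\mcG$ has at
$f_h(\alpha)$ a character $\xi$ with $\xi^d=\lambda^j\ne1$, where $d$ is
the ramification index at $\alpha$. Consequently the eigenspace
$W^+\subset W$ of $\delta$ for the eigenvalue $\zeta^{jQ/d}$ is non-zero.
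It is stable under $I_\infty$. Since all its characters come from
$\alpha$, the group $P_\infty$ acts on it by scalars.

Suppose that $\delta$ acts trivially on $\mm$. Then $\mm$ preserves
$W^+$, and we get an $I_\infty$-equivariant homomorphism
$\mm\to\End(W^+)$. It is non-zero by Lemma \ref{lem-factor}(1), hence
injective by Lemma \ref{lem-factor}(3). So $P_\infty$ acts trivially on
$\mm$, contrary to Lemma \ref{lem-factor}(2). This proves the claim.

Now let $j$ and $j'$ be linked by $\mm$. An eigenvalue $\ne1$ of $\delta$
on $\mm$ occurs in both $\End(V_{j,h})$ and $\End(V_{j',h})$. Therefore
$$
jm\equiv j'm'\pmod{p+1}\qquad\text{for some }0<|m|,|m'|\le2Q.
$$
For a given $j$, this leaves $O(1)$ possibilities for $j'$.
\end{proof}

\subsection{Moments: Proof of Proposition \ref{pr-indep}}

It remains to check \eqref{eq-hyp}. Let $L=|\sigma|$. We may assume that
$L\ge k$, as otherwise the trivial bound suffices. We may also drop the
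frequencies discarded in Lemma \ref{lem-time}, and replace $T$ by the
trace functions in \eqref{eq-trace}. Expanding the $2k$-th power gives a
sum over $2k$-tuples of frequencies. Each term is the mean of the trace
function of a tensor product of the corresponding sheaves, $k$ of which
are dualized.

Suppose that some entry of the tuple is linked to no other entry. For
each constituent $W$ of its sheaf, Lemma \ref{lem-factor} provides a
factor that annihilates no non-zero vector of $W$. This factor acts
trivially on the other $2k-1$ sheaves. So the tensor product has no
invariants under $\pi$, and, being semisimple, it has $H^2_c=0$. It is
lisse on $\Gm$, tame at $0$, and has slopes at most $1$ at $\infty$. By
the Euler--Poincar\'e formula, $\dim H^1_c$ is at most the rank. Deligne's
theorem \cite{De} then bounds the mean by $O(1)^kp^{-1/2}$. These tuples
contribute $O(L)^{2k}p^{-1/2}$ in total.

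For any other tuple, the graph of links on the $2k$ positions has no
isolated vertex. It therefore has a spanning forest with $q\le k$ trees.
There are at most $\binom{2k}q(2k)^{2k-q}$ rooted forests with $q$ trees.
By Lemmas \ref{lem-space} and \ref{lem-time}, each arises from at most
$O(1)^kL^q$ tuples. Since $L\ge k$, we have $k^{2k-q}L^q\le(kL)^k$. So
these tuples contribute $O(kL)^k$, and \eqref{eq-hyp} follows. \qed

\section{Applications to generators}\label{sec-appl}

\subsection{The inversive case: Proof of Theorem \ref{th-main}}

The sequence $u_n/b$ follows the orbit of $\gamma$, omitting $\infty$. A
part of the period of length $N$ thus corresponds to an interval modulo
$p+1$ of length $N$ or $N+1$. Moreover
$y_n=b(x,\gamma(x),\dots,\gamma^{s-1}(x))$ whenever $x=u_n/b$ lies in
$X$. Hence
$$
E_s(b)\le\disc(\nu_b)+O(s),\qquad D_s(b)=\disc(\nu_b')+O(s),
$$
where $\nu_b'$ is the projection of $\nu_b$ to $\Fp^s$. The coefficients
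of $\nu_b'$ are the $T(0,h)$. By Proposition \ref{pr-indep}, we may apply
Proposition \ref{pr-max} to $\nu_b$ with $r=s+1$, and to $\nu_b'$ with
$r=s$. This proves the theorem for $k\ge2$, and the case $k=1$ follows
from $k=2$. \qed

\subsection{Pairs: Proof of Theorem \ref{th-pairs}}

For $s=2$, the measure $\nu_b'$ is a translate of the counting measure of
the hyperbola $xy=a$, where $a=cb^2$. Translation changes neither $\disc$
nor $R_K$, so we work with the hyperbola. Then
$$
T(m,n)=\Kl(amn)\quad(mn\ne0),\qquad
\Kl(l)=\frac1{\sqrt p}\sum_{x\in\Fpt}e_p(x+l\bar x),
$$
and $T=-p^{-1/2}$ at the non-zero frequencies on the axes.

The normalized Kloosterman sheaf has geometric and arithmetic monodromy
group $\mathrm{SL}_2$ \cite[Th.~11.1]{GKM}. The direct sum of $q$
distinct multiplicative translates has monodromy group $\mathrm{SL}_2^q$
(see \cite{FKM}). Pulling back by $b\mapsto cb^2$ preserves this
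connected group, and gives sheaves that are tame at $0$ and of slope $1$
at $\infty$. So for distinct $l_1,\dots,l_q\in\Fpt$, Deligne's theorem
yields
\begin{equation}\label{eq-st}
\Ee\prod_{i=1}^q\Kl(al_i)^{n_i}=\prod_{i=1}^q\Ee X_1^{n_i}
+O\bigl(2^{n_1+\dots+n_q}p^{-1/2}\bigr),
\end{equation}
with an absolute implied constant.

(1) Fix powers of two $H$ and $K$. For bounded frequencies, $w_B$ is a
Riemann sum for the integral in the definition of $\Phi_H$, with error
$O(1/p)$ uniformly in $B$. By \eqref{eq-st}, the variable
$$
D^{(H)}=\max_B\Bigl|\sum_{0<|h|<H}T(h)w_B(h)\Bigr|
$$
therefore converges in law to $\sup|\Phi_H|$. In the same way, the
bounded variable $R_K$ converges in law to $\sup|\Phi_{2K}-\Phi_K|$.
Letting $p\to\infty$ in \eqref{eq-block} with $k=2$, we obtain
$$
\Ee\sup|\Phi_{2K}-\Phi_K|\ll K^{-1/4}\log2K.
$$
This is summable, so $\Phi_H$ converges uniformly almost surely. The same
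estimate \eqref{eq-block} gives
$$
\limsup_{p\to\infty}\ \Ee\bigl|D_2/\sqrt p-D^{(H)}\bigr|\ll H^{-1/4}\log2H,
$$
and convergence in law follows on letting $H\to\infty$. Finally, take
$B=[0,\frac12]^2$. The function $z\mapsto\Phi(B+z)$ has a Fourier
coefficient of modulus $|X_1|/\pi^2$, so $\sup|\Phi|>0$ almost surely.

(2) As in the one-dimensional results of \cite{Lam,Bon}, large values
come from aligning the signs at low frequencies. Let
$H=\lceil\sqrt{2k}\rceil$ and $B=\{0,\dots,(p-1)/2\}^2$. We average
\eqref{eq-fourier} over the translates of $B$ against the Fej\'er kernel
of order $H$, which is a probability measure on $\Fp^2$. This gives
$D_2/\sqrt p\ge|Y|+O(p^{-1/3})$, where
$$
Y=\frac1{\pi^2}\sum_{\substack{|m|,|n|<H\\ m,n\text{ odd}}}
\Bigl(1-\frac{|m|}H\Bigr)\Bigl(1-\frac{|n|}H\Bigr)\frac{\Kl(amn)}{mn}
=\sum_{0<|l|<H^2}\omega_l\Kl(al).
$$
All the terms that make up $\omega_l$ have the sign of $l$. Hence
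$\Omega=\sum|\omega_l|\gg(\log2k)^2$. Each of the events $X_l\ge1$ and
$X_l\le-1$ has probability greater than $1/6$. So
$\sum\omega_lX_l\ge\Omega$ with probability at least
$6^{-2H^2}\ge6^{-12k}$. By \eqref{eq-st},
$$
\Ee Y^{2k}\ge\Omega^{2k}\bigl(6^{-12k}+O(4^kp^{-1/2})\bigr)
\ge\tfrac12\,6^{-12k}\Omega^{2k}
$$
in the stated range, and the result follows. \qed

\subsection{The linear case: Proof of Theorem \ref{th-linear}}

We may assume that $p$ is large. We have $E(g)=\disc(\nu)$, where $\nu$
counts the points $(n,g^n)$ of $\Zz/(p-1)\Zz\times\Fp$. Define the
character $\chi$ by $\chi(g)=e(1/(p-1))$. Then $T(j,0)=0$ and
$T(0,m)=-p^{-1/2}$ for $j,m\ne0$, while
$$
T(j,m)=\bar\chi^j(m)\,\eps_j,\qquad
\eps_j=\frac1{\sqrt p}\sum_{x\in\Fpt}\chi^j(x)e_p(x),\qquad|\eps_j|=1.
$$
Apply \eqref{eq-fourier} to the translates of a box $B$ whose sides have
length $(p-1)/2$, and extract the frequency $(1,1)$. This gives
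$E(g)\ge\sqrt p\,|w_B(1,1)|\gg\sqrt p$.

For the upper bound, let $\Ee$ denote the mean over primitive roots. If
$z\in\Fpt$ has order $o$, then $\chi(z)$ is uniformly distributed over
the primitive $o$-th roots of unity. Hence
\begin{equation}\label{eq-ram}
\Ee\chi(z)=\frac{\mu(o)}{\varphi(o)}\ll o^{-1/2},\qquad
\sum_{z\in\Fpt}|\Ee\chi(z)|=2^{\omega(p-1)}.
\end{equation}
We need an estimate for moments of Gauss sums that is linear in the
exponents. The sheaves in its proof are hypergeometric sheaves of Katz
\cite[Ch.~8]{ESDE}.

\begin{lemma}\label{lem-gauss}
Let $4J<p-1$, and let $1\le j_1,\dots,j_4<2J$ satisfy $j_1+j_2=j_3+j_4$
and $\{j_1,j_2\}\ne\{j_3,j_4\}$. Then
$$
\Ee\,\eps_{j_1}\eps_{j_2}\bar\eps_{j_3}\bar\eps_{j_4}
\ll2^{\omega(p-1)}Jp^{-1/2}.
$$
\end{lemma}

\begin{proof}
Let $f(x)=x^{j_1}(1-x)^{j_2}$ and $d=(j_1,j_2)$. Since $f$ is a $d$-th
power, we have $f_*\bQl=[d]_*\bQl\oplus\mcH$ on $\Gm$, where $[d]$ is the
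$d$-th power map. The sheaf $\mcH$ is a tame middle extension of weight
$0$ and rank less than $4J$, with a real trace function $t$. Apart from
$0$, $1$ and $\infty$, the map $f$ has just one critical point, and it is
simple. So the stalk of $\mcH$ drops at a single point of $\Gm$, and it
drops by $1$.

A Kummer sheaf becomes geometrically trivial under $f^*$ exactly when its
order divides $d$. By adjunction, $\mcH$ has no Kummer constituent. Each
constituent must therefore be singular somewhere on $\Gm$, so $\mcH$ is
geometrically irreducible. The largest order of a character in its
monodromy at $0$ is $\max(j_1,j_2)$.

Define $\mcH'$ and $t'$ in the same way from $(j_3,j_4)$. The hypotheses
imply that $\max(j_1,j_2)\ne\max(j_3,j_4)$. So the tensor product of
$\mcH$ with any multiplicative translate of $\mcH'$ has $H^2_c=0$. It is
tame, has no punctual sections, and has total drop at most $8J$ on $\Gm$.
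Thus $\dim H^1_c\le8J$, and
$$
\Bigl|\sum_{y\in\Fpt}t(y)t'(zy)\Bigr|\le8J\sqrt p\qquad(z\in\Fpt).
$$
Since $\chi^d\ne1$, the sum $\sum_yt(y)\chi(y)$ is the Jacobi sum of
$\chi^{j_1}$ and $\chi^{j_2}$, which equals
$\sqrt p\,\eps_{j_1}\eps_{j_2}\bar\eps_{j_1+j_2}$. Therefore
$$
\eps_{j_1}\eps_{j_2}\bar\eps_{j_3}\bar\eps_{j_4}
=\frac1p\sum_z\bar\chi(z)\sum_yt(y)t'(zy),
$$
and we conclude by \eqref{eq-ram}.
\end{proof}

For powers of two $J$ and $M$, define $R_{J,M}$ like $R_K$, using the
frequencies with $J\le|j|<2J$ and $M\le|m|<2M$. Then
$E(g)\le\sqrt p\sum_{J,M}R_{J,M}+O(\log p)$. We will show that, for an
absolute constant $\eta>0$,
\begin{equation}\label{eq-two}
\Ee R_{J,M}\ll\min\bigl(J^{1/4}M^{-1/20},\ J^{-\eta}\bigr).
\end{equation}
The sum of the right-hand side over $M$ is $O(J^{-\eta}\log2J)$, which is
summable over $J$. So \eqref{eq-two} implies the theorem. By symmetry, it
is enough to consider segments on which the varying coordinate is
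positive.

\smallskip
\emph{The first bound.} Fix $j$, and let $\sigma$ be the segment
$M\le m<2M$. By \eqref{eq-nik},
$$
\Ee U(\sigma)^4\ll\frac1{M^3}\sum_{m_1+m_2=m_3+m_4}
\bigl|\Ee\chi(y^j)\bigr|,\qquad y=m_1m_2\overline{m_3m_4}.
$$
Each value of $y$ arises at most $2M^2$ times, because $y$, $m_3$ and
$m_4$ determine the sum and the product of $m_1$ and $m_2$ modulo $p$.
There are at most $2JR^2$ values of $y$ for which $y^j$ has order at most
$R$. By \eqref{eq-ram}, the sum is thus $O(JR^2M^2+M^3R^{-1/2})$. Taking
$R=M^{2/5}$ gives $\Ee U(\sigma)\ll J^{1/4}M^{-1/20}$. Summing
\eqref{eq-segment} over $j$ gives the first bound.

\smallskip
\emph{The second bound.} By a theorem of Bourgain \cite{Bou}, there is an
absolute constant $0<\delta\le1/4$ such that
\begin{equation}\label{eq-bourgain}
S(N):=\max_{u\in\Fpt}\Bigl|\sum_{n=1}^Ne_p(ug^n)\Bigr|\ll Np^{-2\delta}
\qquad(p^{1/4}<N<p)
\end{equation}
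for every primitive root $g$.

Suppose first that $J\le p^{1/2-\delta}$. Fix $m$, and let $\sigma$ be
the segment $J\le j<2J$. By \eqref{eq-nik} and Lemma \ref{lem-gauss},
$$
\Ee U(\sigma)^4\ll\frac1{J^3}
\bigl(J^2+2^{\omega(p-1)}J^4p^{-1/2}\bigr)\ll J^{-\delta}.
$$
Summing \eqref{eq-segment} over $m$ gives $\Ee R_{J,M}\ll J^{-\delta/4}$.

Now let $J>p^{1/2-\delta}$. We move the cancellation in
\eqref{eq-bourgain} to the Gauss sums. This is an instance of the Fourier
transfer principle of \cite{FKMRRS}, for which a direct argument suffices
here. Put $N=\lceil(p-1)/(8J)\rceil$. Then $N\le p^{1/2+\delta}$, so
$S(N)\ll p^{1/2-\delta}$, either by \eqref{eq-bourgain} or trivially. Let
$I(u)=\{u,\dots,u+N-1\}$. For $m\ne0$, the function
$$
u\longmapsto\sum_jT(j,m)w_{I(u)}(j)=\frac1{\sqrt p}\sum_{n\in I(u)}e_p(mg^n)
$$
is $O(p^{-\delta})$. The Dirichlet kernel modulo $p-1$ has mean absolute
value $O(\log p)$. So the same sum, restricted to any interval of values
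of $j$, is $O(p^{-\delta}\log p)$. By \eqref{eq-weight},
$$
\rho(j)\,e\Bigl(\frac{-ju}{p-1}\Bigr)=\frac{w_{I(u)}(j)}{1-e(-jN/(p-1))}.
$$
For the frequencies with $J\le j<2J$, we have $1/8\le jN/(p-1)\le3/4$.
The reciprocal of the denominator is therefore bounded and of bounded
variation. Partial summation and \eqref{eq-weight} now give
$$
\sum_{J\le j<2J}T(j,m)w_I(j)\ll p^{-\delta}\log p
$$
for every interval $I$. Summing over $m$, we find that
$R_{J,M}\ll p^{-\delta}\log p\ll J^{-\delta/4}$ for every $g$. This
proves \eqref{eq-two} with $\eta=\delta/4$. \qed

\end{document}
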